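\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\IGL}{\mathsf{IGL}}
\newcommand{\IKf}{\mathsf{IK4}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\HAS}{\mathsf{HAS}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\iACA}{\mathsf{iACA}_0}
\newcommand{\B}{\mathsf B}
\newcommand{\Bc}{\mathsf B^{\rm c}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Prv}{\mathrm{Pr}}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\nt}{^{\mathsf n}}
\newcommand{\gl}{^{\mathsf g}}
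\newcommand{\rz}[1]{\mathrel{\mathbf r_{#1}}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\rel}{\sqsubset}
\newcommand{\nec}{\Box}
\newcommand{\ps}{\Diamond}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title{Solovay's Theorem for Intuitionistic Modal Logic:\\ The Arithmetical Completeness of $\IGL$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the intuitionistic G\"odel-L\"ob logic $\IGL$ is arithmetically sound and complete when $\nec$ is read as truth in every model and $\ps$ as truth in some model. Its theorems are exactly the principles shared by all theories of intuitionistic second order arithmetic, and one theory already suffices, although the usual axiomatisations validate more. We also show that $\IGL$ is the logic of Heyting arithmetic for a pair of predicates which are classically equivalent to provability and consistency.
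\end{abstract}

\section{Introduction}

Classical provability logic rests on Solovay's theorem, according to which $\sf GL$ contains exactly the modal principles that $\PA$ proves about its own provability predicate~\cite{Solovay}. By the completeness theorem, this result has two readings: $\nec\varphi$ may say that $\varphi$ has a proof, or that $\varphi$ holds in every model (see~\cite{Henk} for the latter point of view). Over intuitionistic logic, the two readings come apart. In this paper, we show that the second one leads to the logic $\IGL$.

The first reading has a long history, which includes the completeness theorems of Visser and Zoethout~\cite{VZ} and Mojtahedi's axiomatisation of the provability logic of Heyting arithmetic, $\HA$~\cite{Mojtahedi}. These logics have no independent diamond. Das, van der Giessen and Marin~\cite{DGM} instead introduced $\IGL$, which has both modalities and belongs to the tradition of Fischer Servi~\cite{FS} and Simpson~\cite{Simpson}. It was first given by birelational semantics and by non-wellfounded proofs (see also~\cite{AP}). Fern\'andez-Duque has recently shown that it has the finite model property~\cite{FDComp} and a complete Hilbert calculus~\cite{FD}.

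What has been missing is a connection with arithmetic. Das et al.~ask whether $\IGL$ can be understood as a logic of provability, and point out that the axiom $\mathrm K_\ps$ is an obstacle to effective model-theoretic readings of the diamond~\cite[Section 9]{DGM}. The standard provability predicate of $\HA$ cannot serve, however the diamond is read: $\IGL$ proves $\neg\neg\nec\bot\to\nec\bot$, and this instance of Markov's principle is not a theorem of $\HA$.

We read \emph{both} modalities as quantifiers over Tarskian models, with no requirement that satisfaction be decidable. Let $\B$ be either $\iACA$, the intuitionistic version of $\ACA$, or full second order Heyting arithmetic, $\HAS$. We prove the following.
\begin{enumerate}
\item A formula belongs to $\IGL$ if and only if all of its interpretations are provable in all theories extending $\iACA$. A single interpretation in a single theory $\B+\theta$ suffices, where $\theta$ is classically provable (Theorem~\ref{thmMain}). We may even use $\B$ itself, under a suitable primitive recursive presentation of its axioms (Theorem~\ref{thmPres}).
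\item Some such adjustment is necessary: with its usual presentation, $\B$ validates a formula which is not in $\IGL$ (Theorem~\ref{thmGlue}).
\item There are first order formulas $\nec(x)$ and $\ps(x)$ whose logic over $\HA$ is exactly $\IGL$, and which $\PA$ proves equivalent to its standard provability and consistency predicates (Theorem~\ref{thmHA}).
\end{enumerate}
In all three cases, adding excluded middle turns the modalities back into provability and consistency. In the first two, they range over \emph{all} models of the theory. In the third, they range over a definable family of models which is built for the purpose. Dependence on the presentation of a theory is familiar from the classical setting~\cite{Feferman,Kurahashi}.

The main difficulty is that Solovay's construction decides which models exist once and for all. A countermodel for $\IGL$ may require a model to be absent at one stage of knowledge and present at a later one, and may require this infinitely often. We handle the stages by a Kripke-style realisability with independent oracles, an idea which goes back to de Jongh, Goodman~\cite{Goodman} and van Oosten~\cite{vO}. A Tennenbaum argument in the style of McCarty~\cite{McCarty} shows that all models in this universe are standard, so they all agree on the current stage. Their modal positions are then controlled by Solovay's construction for $\omega$-models~\cite{Solovay,Boolos}. The two are joined by a L\"owenheim-Skolem lemma which turns one realisability universe into a Tarskian model inside another (Lemma~\ref{lemInternal}).

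\subsection{How to read this paper}
Sections~\ref{secLogic}--\ref{secComplete} prove the first result. The other two are independent of it and of each other:
\begin{itemize}
\item Section~\ref{secGlue}, on incompleteness, needs only Sections~\ref{secLogic} and~\ref{secModels}.
\item Section~\ref{secHA}, on $\HA$, also uses Section~\ref{secReal} up to Lemma~\ref{lemDagger}.
\end{itemize}
Our metatheory is $\sf ZFC$.

\subsection{AI use statement}
This paper was written by an AI system. Its proofs have not been checked by a proof assistant.

\section{The logic $\IGL$}\label{secLogic}

Modal formulas, denoted $A,A'$, are built from atoms and $\bot$ using $\wedge,\vee,\to,\nec,\ps$. We write $\neg A$ for $A\to\bot$ and $\top$ for $\neg\bot$.

\begin{definition}
The logic $\IKf$ extends intuitionistic propositional logic by the axioms below and is closed under substitution, modus ponens and necessitation.
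\begin{align*}
&\mathrm K_\nec && \nec(p\to q)\to(\nec p\to\nec q) & &\mathrm K_\ps && \nec(p\to q)\to(\ps p\to\ps q)\\
&4_\nec && \nec p\to\nec\nec p & &4_\ps && \ps\ps p\to\ps p\\
&\mathrm{DP} && \ps(p\vee q)\to\ps p\vee\ps q & &\mathrm{FS2} && (\ps p\to\nec q)\to\nec(p\to q)\\
&\mathrm N && \neg\ps\bot
\end{align*}
Following~\cite{FD}, $\IGL$ is the extension of $\IKf$ by
\[\text{L\"ob}_\nec\quad \nec(\nec p\to p)\to\nec p,\qquad \text{L\"ob}_\ps\quad \nec(p\to q\vee\ps p)\to(\ps p\to\ps q).\]
\end{definition}

\begin{definition}
An \emph{$\IGL$ model} $\W$ consists of a set $W$ with a preorder $\peq$, a transitive relation $\rel$, and a valuation by $\peq$-upward closed sets, such that:
\begin{enumerate}
\item (forward confluence) if $w\rel v$ and $w\peq w'$, then $w'\rel v'$ for some $v'\seq v$;
\item (backward confluence) if $w\rel v\peq v'$, then $w'\rel v'$ for some $w'\seq w$;
\item there is no infinite sequence $w_0\peq w_0'\rel w_1\peq w_1'\rel\cdots$.
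\end{enumerate}
The connectives are evaluated as in Kripke models over $\peq$. We set $w\Vdash\ps A$ if $v\Vdash A$ for some $v\sqsupset w$, and $w\Vdash\nec A$ if $v\Vdash A$ whenever $w\peq w'\rel v$.
\end{definition}

Truth is persistent along $\peq$. The only deep fact about $\IGL$ that we use is the following.

\begin{theorem}[Fern\'andez-Duque~\cite{FD,FDComp}]\label{thmFMP}
$\IGL\vdash A$ if and only if $A$ is true at every point of every finite $\IGL$ model.
\end{theorem}

In the presence of self-reference, both L\"ob axioms come for free.

\begin{lemma}\label{lemLob}
Let $\nec(x),\ps(x)$ be formulas of an intuitionistic theory containing $\HA$. Suppose that the theory proves all instances of the axioms of $\IKf$ by sentences, and is closed under necessitation. Then it proves all such instances of the theorems of $\IGL$.
\end{lemma}

\begin{proof}
The usual derivation of L\"ob$_\nec$ from the diagonal lemma, necessitation, $\mathrm K_\nec$ and $4_\nec$ is intuitionistic. For L\"ob$_\ps$, let $A=p\to q\vee\ps q$. By $\mathrm K_\ps$, DP and $4_\ps$, we have $\nec A\wedge\ps p\to\ps q$, and hence $(p\to q\vee\ps p)\to(\nec A\to A)$. Thus $\nec(p\to q\vee\ps p)$ implies $\nec A$ by L\"ob$_\nec$, and $\nec A$ implies $\ps p\to\ps q$.
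\end{proof}

\section{Models of Arithmetic}\label{secModels}

The language $\mathbb L_2$ has number variables, set variables, symbols for the primitive recursive functions, and atomic formulas $t=u$ and $t\in X$. Primitive recursive relations are written as equations. A formula is \emph{arithmetical} if it has no set quantifiers. The theory $\iACA$ has intuitionistic logic, the quantifier-free axioms of $\HA$, the induction axiom for sets, and arithmetical comprehension. It is conservative over $\HA$. The theory $\HAS$ adds comprehension for all formulas. Throughout, $\B$ is one of these two.

A \emph{theory} $T$ is given by a primitive recursive definition of a set of sentences which, provably in $\iACA$, includes the axioms of $\iACA$. Its intuitionistic provability predicate is $\Prv_T$, and $T^{\rm c}$ is the result of adding excluded middle. We identify formulas with their codes and write $\bar n$ for the numeral of $n$.

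The \emph{negative translation} $\varphi\nt$ puts $\neg\neg$ before each $t\in X$, and rewrites $\vee$ and $\exists$ in terms of $\neg,\wedge,\forall$. We have $\B\vdash\neg\neg\varphi\nt\to\varphi\nt$, and $\Bc\vdash\varphi$ implies $\B\vdash\varphi\nt$. Both facts are verifiable in $\B$.

\begin{definition}
A set $M$ codes two domains $M^0,M^1$ and a set of sentences. A \emph{sentence over $M$} may contain number constants $c_a$ with $a\in M^0$ and set constants $C_i$ with $i\in M^1$. We write $M\models\varphi$ if $\varphi$ belongs to the third component of $M$. The \emph{Tarski clauses} state that $\neg(M\models\bot)$ and that, for sentences over $M$,
\begin{align*}
(M\models\varphi\circ\psi)&\lra\big((M\models\varphi)\circ(M\models\psi)\big) &&\text{for }\circ\in\{\wedge,\vee,\to\},\\
(M\models Qx\,\varphi)&\lra (Qa\in M^0)\ M\models\varphi(c_a) &&\text{for }Q\in\{\forall,\exists\},\\
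(M\models QX\varphi)&\lra (Qi\in M^1)\ M\models\varphi(C_i) &&\text{for }Q\in\{\forall,\exists\}.
\end{align*}
The arithmetical formula $\Mod_T(M)$, read \emph{$M$ is a model of $T$}, says that the Tarski clauses hold and that $M\models\varphi$ for every $\mathbb L_2$-sentence $\varphi$ with $\Prv_T(\varphi)$. Define
\[\nec_T\varphi:=\forall M(\Mod_T(M)\to M\models\varphi),\qquad \ps_T\varphi:=\exists M(\Mod_T(M)\wedge M\models\varphi).\]
An \emph{interpretation in $T$} assigns a sentence to each atom, commutes with the connectives, and reads $\nec,\ps$ as $\nec_T,\ps_T$.
\end{definition}

By the usual soundness argument, it would be equivalent to ask only for the axioms of $T$, including the logical ones. No component of $M$ is assumed to be decidable. In $\ACA$, models of $T$ are the same as models of $T^{\rm c}$, so the completeness theorem~\cite[IV.3.3]{SOSOA} gives
\begin{equation}\label{eqCollapse}
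\ACA\vdash\big(\nec_T\varphi\lra\Prv_{T^{\rm c}}(\varphi)\big)\wedge\big(\ps_T\varphi\lra\neg\Prv_{T^{\rm c}}(\neg\varphi)\big).
\end{equation}

\begin{theorem}\label{thmSound}
If $\IGL\vdash A$, then $\iACA$ proves every interpretation of $A$ in every theory $T$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lemLob}. Necessitation holds by $\Sigma_1$-completeness, and $\mathrm K_\nec$, $\mathrm K_\ps$, DP and N are immediate from the Tarski clauses. For FS2, assume $\ps_T\varphi\to\nec_T\psi$ and let $M$ be a model. If $M\models\varphi$, then $\ps_T\varphi$, so $\nec_T\psi$, and hence $M\models\psi$. Thus $M\models\varphi\to\psi$.

For $4_\nec$ and $4_\ps$, let $M$ be a model with $M\models\Mod_T(C_i)$. It suffices to find a model $K$ such that $K\models\varphi$ if and only if $M\models(C_i\models\varphi)$, for all $\mathbb L_2$-sentences $\varphi$. For $j=0,1$, let $K^j$ consist of those $a\in M^0$ with $M\models c_a\in C_i^j$. Given a sentence $\varphi$ over $K$, with constants indexed by $\vec a$, let $\varphi^\sharp$ be the closed term over $M$ which computes the code of the same sentence with its constants indexed by the values of $c_{\vec a}$. Put $K\models\varphi$ if $M\models(C_i\models\varphi^\sharp)$. The set $K$ exists by arithmetical comprehension, and its Tarski clauses follow from those for $M$ and those that $M$ believes of $C_i$. If $\Prv_T(\varphi)$, then $M\models\Prv_T(\varphi)$ by provable $\Sigma_1$-completeness, and so $K\models\varphi$.
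\end{proof}

A model is \emph{standard}, written $\Std(M)$, if for each $a\in M^0$ there is $n$ with $M\models c_a=\bar n$. For $i\in M^1$, let $M_i=\{n: M\models\bar n\in C_i\}$.

\begin{lemma}\label{lemStd}
The following are provable in $\B$, for $M$ a standard model of $\B$.
\begin{enumerate}
\item\label{itAbs} For each arithmetical $\varphi$, we have $M\models\varphi(\bar n,C_i)$ if and only if $\varphi(n,M_i)$, and likewise with several parameters. In particular, each $\Pi^1_1$ sentence implies its own truth in $M$.
\item\label{itCore} If $M\models\varphi\nt$ for an $\mathbb L_2$-sentence $\varphi$, then
$\big(\exists K(\Mod_{\Bc}(K)\wedge\Std(K)\wedge K\models\varphi)\big)\nt$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is an induction on $\varphi$. Closed equations are decided correctly by $\B$, and standardness handles the quantifiers.

For the second, give $K$ the domains of $M$ and put $K\models\psi$ if $M\models\psi\nt$. We check the negative translation of each requirement. These translations are $\neg\neg$-stable, and a sentence has finitely many constants, so we may assume that the constants in question belong to the domains. The statement $M\models\psi\nt$ is then stable too, as $M$ satisfies $\neg\neg\psi\nt\to\psi\nt$. It follows that the translated Tarski clauses for $K$ are consequences of the Tarski clauses for $M$. For example, $M\models(\exists x\,\psi)\nt$ is equivalent to $\neg(\forall a\in M^0)\neg(M\models\psi\nt(c_a))$. If $\Prv_{\Bc}(\psi)$, then $\Prv_\B(\psi\nt)$, so $K\models\psi$. Finally, $\Std(K)\nt$ follows from $\Std(M)$.
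\end{proof}

\section{Realisability}\label{secReal}

Fix an arithmetical set $G$ which is $1$-generic relative to $\varnothing'$, and let $G_j=\{x:\langle j,x\rangle\in G\}$. We use two standard properties of such sets~\cite{Jockusch}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} No column $G_j$ is computable from $\varnothing'$ together with the join of the other columns.
\item\label{G2} $G$ computes no set which contains every $k$ with $\{k\}(k)=0$ and no $k$ with $\{k\}(k)=1$.
\end{enumerate}
Let $\xi(j,x)$ be the negative translation of an arithmetical definition of $x\in G_j$, and put
\[j^\dagger:=\forall x\,\big(\xi(j,x)\vee\neg\xi(j,x)\big).\]
These formulas are classically trivial, but we will be able to give them any behaviour we need.

A \emph{frame} consists of a set $Z\in\{\varnothing,\varnothing'\}$, a preorder $(S,\leq)$ of natural numbers called \emph{stages}, and sets $J_s\subseteq\omega$ which increase with $s\in S$. We require that $S$, $\leq$ and the relation $j\in J_s$ be computable in $Z$. The \emph{oracle} of $s$ is
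\[O_s=\{s\}\oplus Z\oplus\{\langle j,x\rangle\in G: j\in J_s\}.\]
We write $e\cdot_s a$ for the output of program $e$ on input $a$ with oracle $O_s$. Note that a program can find out the stage at which it is run. An \emph{$\omega$-model} is a family $\N$ of subsets of $\omega$ which satisfies $\Bc$.

\begin{definition}
Fix a frame and an $\omega$-model $\N$. For sentences with parameters from $\omega$ and $\N$, define $e\rz s\varphi$ as follows, where $e=\langle e_0,e_1\rangle$ and computations are required to converge.
\begin{itemize}
\item $e\rz s t=u$ if the equation is true, and $e\rz s\bot$ never holds;
\item $e\rz s t\in P$ if $\langle r,e,t\rangle\in P$ for some $r\leq s$;
\item $e\rz s\varphi\wedge\psi$ if $e_0\rz s\varphi$ and $e_1\rz s\psi$;
\item $e\rz s\varphi\vee\psi$ if either $e_0=0$ and $e_1\rz s\varphi$, or $e_0\neq0$ and $e_1\rz s\psi$;
\item $e\rz s\varphi\to\psi$ if $e\cdot_{s'}a\rz{s'}\psi$ whenever $s'\geq s$ and $a\rz{s'}\varphi$;
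\item $e\rz s\forall x\,\varphi$ if $e\cdot_{s'}n\rz{s'}\varphi(n)$ for all $s'\geq s$ and all $n$;
\item $e\rz s\exists x\,\varphi$ if $e_1\rz s\varphi(e_0)$;
\item $e\rz s\forall X\varphi$ if $e\rz s\varphi(P)$ for all $P\in\N$;
\item $e\rz s\exists X\varphi$ if $e\rz s\varphi(P)$ for some $P\in\N$.
\end{itemize}
We write $s\Vdash\varphi$ if $\varphi$ has a realiser at $s$, and add `in $\N$' when needed.
\end{definition}

Realisers persist: if $e\rz s\varphi$ and $s\leq s'$, then $e\rz{s'}\varphi$. Moreover, $e\rz s\varphi$ is expressed over $\N$ by an $\mathbb L_2$-formula, which is obtained effectively from $\varphi$ and is arithmetical if $\varphi$ is.

\begin{lemma}\label{lemRealSound}
From a derivation of $\varphi$ from hypotheses $\Gamma$ in $\B$, one can compute a program which, at any stage $s$, takes values for the free number variables and realisers of $\Gamma$ at $s$ to a realiser of $\varphi$ at $s$. The program does not depend on $\N$ or on the values of the set variables.
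\end{lemma}

\begin{proof}
The usual proof for $\HAS$~\cite{Troelstra} applies. Every application is performed at the current stage. In the introduction rules for $\to$ and $\forall x$, persistence allows us to reuse the realisers of the hypotheses at later stages. For comprehension, the set $P=\{\langle s,e,n\rangle:e\rz s\varphi(n)\}$ belongs to $\N$ by the corresponding instance of comprehension in $\Bc$, and $n\in P$ has the same realisers as $\varphi(n)$.
\end{proof}

We will rarely have to compute with realisers. Call $\varphi$ \emph{self-realising} if some program, given values for the free number variables, returns a realiser of $\varphi$ at $s$ whenever it is run at a stage $s\Vdash\varphi$. Again, the program may not depend on $\N$ or on the set variables. By Lemma~\ref{lemRealSound}, this property is invariant under provable equivalence. Equations and $\bot$ clearly have it.

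\begin{lemma}\label{lemSelf}
Let $\varphi,\psi$ be self-realising and $\chi$ be arbitrary.
\begin{enumerate}
\item The formulas $\varphi\wedge\psi$, $\chi\to\varphi$, $\forall x\,\varphi$ and $\forall X\varphi$ are self-realising.
\item We have $s\Vdash\chi\to\varphi$ if and only if $s'\Vdash\chi$ implies $s'\Vdash\varphi$ for all $s'\geq s$. Likewise, $s\Vdash\forall x\,\varphi$ or $s\Vdash\forall X\varphi$ holds if and only if every instance is realised at $s$.
\item If $s\Vdash\varphi$ is a $Z$-computable relation of $s$ and the number variables, then $\varphi\vee\psi$ and $\exists x\,\varphi$ are self-realising.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\chi\to\varphi$, take an index which ignores its argument and runs the program for $\varphi$ at the current stage. This is a realiser under the stated condition, and the condition is clearly necessary. The other cases of the first two items are similar; for $\forall X$, we use that the program for $\varphi$ does not depend on $X$. For the third item, read $s$ and $Z$ off the oracle and search for a witness.
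\end{proof}

In particular, every formula $\varphi\nt$ is self-realising, and if it has no set variables, then it is realised exactly when it is true.

\begin{lemma}\label{lemDagger}
The formula $j^\dagger$ is self-realising, and $s\Vdash j^\dagger$ if and only if $j\in J_s$.
\end{lemma}

\begin{proof}
If $j\in J_s$, then at every $s'\geq s$ we can decide $\xi(j,x)$ by consulting the oracle. Conversely, a realiser of $j^\dagger$ at $s$ computes $G_j$ from $O_s$, so $j\in J_s$ by~\ref{G1}.
\end{proof}

The next lemma is a relativised form of McCarty's argument~\cite{McCarty}.

\begin{lemma}\label{lemTenn}
If $Z=\varnothing$, then every stage realises $\forall M(\Mod_\B(M)\to\Std(M))$.
\end{lemma}

\begin{proof}
Suppose that we are given realisers at $s$ for $\Mod_\B(P)$ and $a\in P^0$. Since $\B$ proves that equations are decidable, Lemma~\ref{lemRealSound} lets us compute with oracle $O_s$, for each equation $\eta$ whose only constant is $c_a$, a realiser of $P\models\eta$ or one of $P\models\neg\eta$. We search in this way for an $n$ with $s\Vdash(P\models c_a=\bar n)$. It remains to show that the search succeeds.

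If it does not, then $s\Vdash(P\models c_a\neq\bar n)$ for all $n$. Let $\eta(k,x)$ say that $\{k\}(k)$ halts with output $0$ within $x$ steps. If $\{k\}(k)=0$, then $\B$ proves $\bigwedge_{n\leq m}x\neq\bar n\to\eta(\bar k,x)$ for some $m$, so $s\Vdash(P\models\eta(\bar k,c_a))$. If $\{k\}(k)=1$, then $\B$ proves $\neg\eta(\bar k,x)$, so $s\Vdash(P\models\neg\eta(\bar k,c_a))$. Our decision procedure for $\eta(\bar k,c_a)$ therefore separates the two cases. As $O_s\leq_{\rm T}G$, this contradicts~\ref{G2}.
\end{proof}

Despite the failure of classical logic, the realisability universe remembers some of the theory of $\N$. Call a formula \emph{simple} if it is built from $\Sigma^1_1$ and $\Pi^1_1$ formulas without free set variables, using connectives and number quantifiers.

\begin{lemma}\label{lemSimple}
If $\varphi$ is simple, then $s\Vdash\varphi\nt$ in $\N$ if and only if $\N\models\varphi$.
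\end{lemma}

\begin{proof}
By Lemma~\ref{lemSelf} and induction on $\varphi$, it suffices to treat $\Sigma^1_1$ formulas. By the normal form theorem~\cite[V.1.4]{SOSOA}, such a formula is equivalent in $\ACA$ to $\exists Y\psi(Y)$, where
\[\psi(Y):=\varnothing\in Y\wedge\forall\tau\big(\tau\in Y\to\tau\in R\wedge\exists k\ \tau^\frown k\in Y\big)\]
and $R$ is a primitive recursive tree depending on the number variables. The negative translation of this equivalence is realised. If $\N\models\psi(Y)$, then $P=\{\langle r,e,\tau\rangle:\tau\in Y\}$ satisfies $s\Vdash\psi\nt(P)$. Conversely, if $s\Vdash(\exists Y\psi)\nt$, then $r\Vdash\psi\nt(P)$ for some $r\geq s$ and $P\in\N$. The set $Y$ of those $\tau$ such that $r'\Vdash\tau\in P$ for some $r'\geq r$ is arithmetical in $P$, and it satisfies $\psi$.
\end{proof}

If $K\in\N$ is a standard model of $\Bc$, then $\N_K=\{K_i:i\in K^1\}$ is an $\omega$-model contained in $\N$, and $K$ gives its satisfaction relation. We would like realisability over $\N_K$ to be a Tarskian model in the sense of realisability over $\N$. The obstacle is that realisers of set quantifiers carry no information about the sets involved, while the Tarski clauses require us to compute with indices. We get around this by Skolem terms.

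\begin{lemma}\label{lemInternal}
Let $K\in\N$ be a standard model of $\Bc$. There is $P\in\N$ such that, for all $\mathbb L_2$-sentences $\varphi$,
\[e\rz s(P\models\varphi)\ \text{ in }\N\quad\text{if and only if}\quad e\rz s\varphi\ \text{ in }\N_K.\]
Moreover, a program independent of $\N$ and $K$ returns, at every stage, a realiser of the Tarski clauses for $P$.
\end{lemma}

\begin{proof}
Let every number realise $a\in P^0$ and $i\in P^1$, for all $a$ and $i$. The constant $c_a$ will denote $a$. The constant $C_i$ will denote a set $X_i\in\N_K$, defined by recursion on $i$. We assume a coding in which the constants of a formula coded in $i$ have indices below $i$. Realisability is taken in $\N_K$, and `first' refers to the enumeration given by $K$.
\begin{itemize}
\item If $i=\langle0,\exists X\varphi,s,e\rangle$, then $X_i$ is the first $X$ with $e\rz s\varphi(X)$.
\item If $i=\langle1,\forall X\varphi,s,f\rangle$ and $d=(f\cdot_s i)\cdot_s0$ is defined, then $X_i$ is the first $X$ such that $d\rz s\varphi(X)$ fails.
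\item If $i$ has neither form, or there is no such $X$, then $X_i=\varnothing$.
\end{itemize}
The second clause is not circular, since $d$ is computed from the number $i$ and not from $X_i$. Let the realisers of $P\models\varphi$ be those of $\varphi$ in $\N_K$, under this reading of the constants. The construction is computable from the jump of $K$, so $P\in\N$.

The clauses for the connectives are realised by the identity. Those for the number quantifiers are realised by inserting or deleting a dummy realiser of $a\in P^0$. In the same way, we pass from $P\models\forall X\varphi$ to $(\forall i\in P^1)\,P\models\varphi(C_i)$, and from $(\exists i\in P^1)\,P\models\varphi(C_i)$ to $P\models\exists X\varphi$. Two implications remain.

Given $e\rz s(P\models\exists X\varphi)$, compute $i=\langle0,\exists X\varphi,s,e\rangle$. Then $e\rz s(P\models\varphi(C_i))$, as required.

Given a realiser $f$ of $\forall i(i\in P^1\to P\models\varphi(C_i))$ at $s$, compute $i=\langle1,\forall X\varphi,s,f\rangle$ and $d=(f\cdot_si)\cdot_s0$. Then $d\rz s\varphi(X_i)$. But $X_i$ was chosen to be a counterexample to this if there is one. Hence there is none, and $d\rz s(P\models\forall X\varphi)$.
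\end{proof}

\section{The Solovay Lemma}\label{secSolovay}

We next arrange $\omega$-models in a tree. This is Solovay's construction for $\omega$-logic~\cite[Chapter 14]{Boolos}, except that our tree must be infinite. Let $D$ consist of the empty sequence $\varnothing$ and all nonempty finite sequences $y$ of numbers whose length is at most $y(0)$. Write $y\lhd z$ if $z\in D$ and $y$ is a proper initial segment of $z$. There are no infinite ascending $\lhd$-chains.

Let $\Ex(e,z)$ be the $\Sigma^1_1$ formula saying that some standard model of $\Bc$ satisfies the formula with code $e$ at $\bar z$. By the number uniformisation theorem for $\Pi^1_1$ relations~\cite[Chapter II]{Sacks}, there is a $\Pi^1_1$ formula $\pi(e,x,z)$ for which the following sentence $\upsilon$ is true:
\begin{quote}
For all $e$ and $x$, at most one $z$ satisfies $\pi(e,x,z)$. Any such $z$ satisfies $x\lhd z\wedge\neg\Ex(e,z)$, and there is such a $z$ whenever some number satisfies this last condition.
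\end{quote}
By diagonalisation, there is a simple formula $\lambda(y)$, with code $e$, which says:
\begin{quote}
$\upsilon$ holds; there is a sequence $\varnothing=x_0,\ldots,x_k=y$ with $\pi(e,x_i,x_{i+1})$ for all $i<k$; and no $z$ satisfies $\pi(e,y,z)$.
\end{quote}
We write $\Ex(z)$ for $\Ex(e,z)$. Since $\upsilon$ makes $\pi$ functional, $\ACA$ proves that at most one $y$ satisfies $\lambda(y)$.

\begin{lemma}\label{lemSolovay}
Let $y\in D$ be nonempty.
\begin{enumerate}
\item Some $\omega$-model satisfies $\lambda(y)$.
\item If $\N\models\lambda(y)$, then, for all $z$, we have $\N\models\Ex(z)$ if and only if $y\lhd z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the full model $\mathcal P(\omega)$, the sentence $\upsilon$ is true and the $\pi$-sequence starting at $\varnothing$ terminates, so $\lambda(x)$ holds for some $x$. By the L\"owenheim-Skolem theorem, $\Ex(x)$ is true. Thus $x$ was not reached by a $\pi$-step, and $x=\varnothing$. As there is no $\pi$-step from $\varnothing$, $\Ex(y)$ is true. This proves the first item.

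For the second, suppose that $\N\models\lambda(y)$. In $\N$ there is no $\pi$-step from $y$, so $y\lhd z$ implies $\Ex(z)$. Conversely, suppose that $K\in\N$ and $\N_K\models\lambda(z)$. Every $\Pi^1_1$ sentence true in $\N$ is true in $\N_K$. Hence the sequence leading to $y$ in $\N$ is an initial part of the sequence leading to $z$ in $\N_K$, and $y=z$ or $y\lhd z$. The first case is impossible, because $y$ was reached by a $\pi$-step in $\N$, so that $\N\models\neg\Ex(y)$.
\end{proof}

Put $\St(y):=\lambda(y)\nt$, read \emph{the state is $y$}. Then $\B$ proves that there is at most one state. By Lemma~\ref{lemSimple}, $\St(y)$ is realised in $\N$ exactly when $\N\models\lambda(y)$.

\section{The Extra Axiom}\label{secAxiom}

For a number $y$ and a modal formula $A$, put
\[[y:A]:=\langle y,A\rangle^\dagger,\qquad E(y):=[y:\top].\]
We think of $[y:A]$ as saying that $A$ is true at $y$, and of $E(y)$ as saying that $y$ exists.

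\begin{definition}\label{defKappa}
Let $\kappa$ be the $\Pi^1_1$ sentence which says that all models of $\B$ are standard, that $\neg[y:\bot]$ for all $y$, and that, whenever $E(y)$ holds and $A,A'$ are modal formulas,
\begin{align*}
[y:A\circ A']&\lra([y:A]\circ[y:A'])\qquad\text{for }\circ\in\{\wedge,\vee,\to\},\\
[y:\nec A]&\lra\forall z\,(y\lhd z\wedge E(z)\to[z:A]),\\
[y:\ps A]&\lra\exists z\,(y\lhd z\wedge E(z)\wedge[z:A]).
\end{align*}
By the diagonal lemma, choose $\theta$ so that, for $T=\B+\theta$,
\[\B\vdash\theta\lra\Big(\kappa\to\exists y\,\big(\St(y)\wedge E(y)\wedge\forall z\,(\ps_T\St(\bar z)\lra y\lhd z\wedge E(z))\big)\Big).\]
Put $A^\flat:=\exists y\,(\St(y)\wedge[y:A])$, and let $*$ be the interpretation in $T$ with $p^*=p^\flat$ for all atoms $p$.
\end{definition}

From now until the end of Section~\ref{secComplete}, $T$ denotes $\B+\theta$. Classical logic proves $[y:\bot]$, since it is an instance of excluded middle. It therefore refutes $\kappa$, and $\ACA\vdash\theta$.

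\begin{lemma}\label{lemState}
The following is provable in $\B+\kappa$. If $M$ is a model of $T$, then there is a unique $z$ with $M\models\St(\bar z)$. This $z$ satisfies $E(z)$ and $\Ex(z)\nt$, and $M\models A^\flat$ if and only if $[z:A]$.
\end{lemma}

\begin{proof}
By $\kappa$, the model $M$ is standard, so $M\models\kappa$ by Lemma~\ref{lemStd}. Since $M\models\theta$, there is $z$ with $M\models\St(\bar z)\wedge E(\bar z)$, and $M$ believes that the state is unique. The formulas $E(z)$ and $[z:A]$ are arithmetical, so they are absolute by Lemma~\ref{lemStd}.\ref{itAbs}. Finally, $\Ex(z)\nt$ is given by Lemma~\ref{lemStd}.\ref{itCore}.
\end{proof}

\begin{lemma}\label{lemTruth}
For every modal formula $A$, we have $T\vdash\kappa\to(A^*\lra A^\flat)$.
\end{lemma}

\begin{proof}
We use induction on $A$. Reason in $T+\kappa$, and let $y$ be as given by $\theta$, so that $A^\flat$ is equivalent to $[y:A]$. The atomic case holds by definition, and the cases for $\bot$ and the connectives hold by $\kappa$.

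For $\nec A$ and $\ps A$, the induction hypothesis for $A$ is a theorem of $T$, and so it is true in every model of $T$. Such models also satisfy $\kappa$. By Lemma~\ref{lemState}, a model with state $z$ satisfies $A^*$ if and only if $[z:A]$. By $\theta$, the states of models of $T$ are exactly those $z$ with $y\lhd z$ and $E(z)$. Hence $\nec_TA^*$ and $\ps_TA^*$ are equivalent to the right-hand sides of the last two clauses of $\kappa$, and thus to $[y:\nec A]$ and $[y:\ps A]$.
\end{proof}

\section{Charts}\label{secCharts}

It remains to show that $\kappa$ and $\theta$ are compatible with any given countermodel. Fix a finite $\IGL$ model $\W$ with $k$ points, in which only finitely many atoms are true anywhere. Our stages will be finite pieces of $D$ labelled by points of $\W$.

\begin{definition}
A \emph{partial chart} is a pair $s=(D_s,h_s)$. Here $D_s$ is a finite nonempty set of sequences in $D$ which begin with $k$, closed under nonempty initial segments, and $h_s\colon D_s\to W$ is such that $y\lhd z$ implies $h_s(y)\rel h_s(z)$. It is a \emph{chart} if, whenever $h_s(y)\rel v$, there is $z\in D_s$ with $y\lhd z$ and $h_s(z)=v$. We write $s\leq s'$ if $D_s\subseteq D_{s'}$ and $h_s(y)\peq h_{s'}(y)$ for all $y\in D_s$.
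\end{definition}

The following is a version of the usual lifting argument for birelational models~\cite{Simpson}.

\begin{lemma}\label{lemLift}
Every partial chart can be enlarged to a chart without changing its labels. If $s$ is a chart and $h_s(y)\peq v$, then there is a chart $s'\geq s$ with $h_{s'}(y)=v$.
\end{lemma}

\begin{proof}
For the first claim, give each node $y$ a fresh child labelled $v$ for each $v\sqsupset h_s(y)$, and repeat for the new nodes. Since $\rel$-chains have at most $k$ points, the process stops and stays within $D$.

For the second, relabel $y$ by $v$. Relabel the ancestors of $y$, from $y$ towards the root, using backward confluence. Then relabel the other nodes, in order of length, using forward confluence. By transitivity of $\rel$ we obtain a partial chart, which we enlarge to a chart.
\end{proof}

Take the charts as stages, with $Z=\varnothing$ and
\[J_s=\{\langle y,A\rangle: y\in D_s\text{ and }h_s(y)\Vdash A\}.\]
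This is a frame. By Lemma~\ref{lemDagger}, $s\Vdash E(y)$ if and only if $y\in D_s$, and in that case, $s\Vdash[y:A]$ if and only if $h_s(y)\Vdash A$.

\begin{lemma}\label{lemKappa}
In every $\omega$-model, every chart realises $\kappa$.
\end{lemma}

\begin{proof}
Standardness is given by Lemma~\ref{lemTenn}, and $[y:\bot]$ is never realised. By Lemmas~\ref{lemSelf} and~\ref{lemDagger}, both sides of each remaining equivalence are self-realising. It thus suffices to check that they are realised at the same charts $s$, assuming $y\in D_s$. This is clear for $\wedge$ and $\vee$, and for $\ps$ it follows from the definition of a chart.

If $h_s(y)\Vdash A\to A'$, then at every $s'\geq s$, $[y:A]$ implies $[y:A']$. Otherwise, some $v\seq h_s(y)$ satisfies $A$ but not $A'$, and Lemma~\ref{lemLift} gives $s'\geq s$ which realises $[y:A]$ but not $[y:A']$.

If $h_s(y)\Vdash\nec A$, $s'\geq s$ and $y\lhd z\in D_{s'}$, then $h_s(y)\peq h_{s'}(y)\rel h_{s'}(z)$, so $s'\Vdash[z:A]$. If $h_s(y)\nVdash\nec A$, there are $u,v$ with $h_s(y)\peq v\rel u$ and $u\nVdash A$. Choose $s'\geq s$ with $h_{s'}(y)=v$. As $s'$ is a chart, some $z\rhd y$ in $D_{s'}$ has label $u$, and $s'\nVdash[z:A]$.
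\end{proof}

\begin{proposition}\label{propTheta}
If $s$ is a chart, $y\in D_s$ and $\N\models\lambda(y)$, then $s\Vdash\theta$ in $\N$.
\end{proposition}

\begin{proof}
Using the recursion theorem, we define one program $u$ such that $u\cdot_sy\rz s\theta$ for all such $s$, $y$ and $\N$. We verify this by induction on $y$, starting from the leaves of $D$. By Lemma~\ref{lemRealSound} and the definition of $\theta$, it suffices to compute realisers at $s$ for $\St(y)$, $E(y)$, and the two implications
\begin{align}
&\forall z\,\big(\ps_T\St(\bar z)\to y\lhd z\wedge E(z)\big),\label{eqOnly}\\
&\forall z\,\big(y\lhd z\wedge E(z)\to\ps_T\St(\bar z)\big).\label{eqAll}
\end{align}
The formulas $\St(y)$, $E(y)$ and~\eqref{eqOnly} are self-realising, so for these we only need to know that a realiser exists. We have already seen this for the first two. For~\eqref{eqOnly}, suppose that $s'\geq s$ and $s'\Vdash\ps_T\St(\bar z)$. By Lemmas~\ref{lemKappa} and~\ref{lemState}, $s'$ realises $E(z)$ and $\Ex(z)\nt$. By Lemma~\ref{lemSimple}, $\N\models\Ex(z)$, and so $y\lhd z$ by Lemma~\ref{lemSolovay}.

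For~\eqref{eqAll}, suppose that $s'\geq s$ and $y\lhd z\in D_{s'}$. By Lemma~\ref{lemSolovay}, there is a standard model $K\in\N$ of $\Bc$ with $\N_K\models\lambda(z)$. Let $P\in\N$ be as in Lemma~\ref{lemInternal}. By the induction hypothesis, $u\cdot_{s'}z$ realises $\theta$ at $s'$ in $\N_K$. Using it and Lemma~\ref{lemRealSound}, we can turn any $T$-proof of a sentence $\varphi$, at any stage $s''\geq s'$, into a realiser of $\varphi$ in $\N_K$. This is a realiser of $P\models\varphi$ in $\N$. Together with the program for the Tarski clauses, this yields a realiser of $\Mod_T(P)$ at $s'$. Since $\St(z)$ is self-realising and is realised in $\N_K$, we also obtain a realiser of $P\models\St(\bar z)$.

These realisers were computed from $u$, $z$ and the oracle, with no reference to $\N$, $K$ or $P$. As a realiser of $\exists M$ need not name its witness, we have realised~\eqref{eqAll}.
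\end{proof}

\section{Completeness}\label{secComplete}

We can now put the pieces together. Recall that $\B$ is $\iACA$ or $\HAS$, and that $\theta$ and $*$ do not depend on any countermodel.

\begin{theorem}\label{thmMain}
For every modal formula $A$, the following are equivalent:
\begin{enumerate}
\item $\IGL\vdash A$;
\item every theory $T'$ proves every interpretation of $A$ in $T'$;
\item $\B+\theta\vdash A^*$.
\end{enumerate}
Moreover, $\ACA$ proves $\theta$, and it proves that $\nec_{\B+\theta}$ and $\ps_{\B+\theta}$ coincide with provability in, and consistency with, $\Bc$.
\end{theorem}

\begin{proof}
The first item implies the second by Theorem~\ref{thmSound}, and the second trivially implies the third. Suppose that $\IGL\nvdash A$. By Theorem~\ref{thmFMP}, there is a finite $\IGL$ model, say with $k$ points, and a point $w\nVdash A$. We may assume that atoms not in $A$ are false everywhere. Let $y=\langle k\rangle$. By Lemma~\ref{lemLift}, there is a chart $s$ with $h_s(y)=w$, and by Lemma~\ref{lemSolovay}, there is an $\omega$-model $\N\models\lambda(y)$. In $\N$, the stage $s$ realises $\theta$, $\kappa$ and $\St(y)$, but not $[y:A]$. By Lemma~\ref{lemTruth} and the uniqueness of the state, it does not realise $A^*$. Hence $\B+\theta\nvdash A^*$.

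We observed in Section~\ref{secAxiom} that $\ACA\vdash\theta$, so the last claim follows from~\eqref{eqCollapse}.
\end{proof}

The extra axiom can be hidden in the presentation of $\B$.

\begin{theorem}\label{thmPres}
There is a primitive recursive presentation $\B'$ of the axioms of $\B$ such that $\IGL\vdash A$ if and only if $\B$ proves every interpretation of $A$ in $\B'$. A single interpretation suffices, and $\ACA$ proves that $\nec_{\B'}$ and $\ps_{\B'}$ coincide with provability in, and consistency with, $\Bc$.
\end{theorem}

\begin{proof}
Let $\sf ZC$ be Zermelo set theory with choice, and let $\sigma$ be the false $\Sigma_1$ sentence saying that $\sf ZC$ is inconsistent. The axioms of $\B'$ are those of $\B$, together with $\theta\wedge\bar n=\bar n$ for each $n$ which codes a $\sf ZC$-proof of $\bot$. There is no such $n$, so $\B'$ presents $\B$. Soundness is given by Theorem~\ref{thmSound}, and the last claim follows from~\eqref{eqCollapse} and $\ACA\vdash\theta$.

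Let $\circ$ be the interpretation in $\B'$ which agrees with $*$ on atoms. Provably in $\B+\sigma$, the theories $\B'$ and $T$ have the same models, and these models satisfy $\B+\sigma$. By induction on $A$, it follows that $\B+\sigma\vdash A^\circ\lra A^*$.

Now suppose that $\IGL\nvdash A$ but $\B\vdash A^\circ$. Then $A$ has a finite countermodel and $\B+\sigma\vdash A^*$. Both statements are true and $\Sigma_1$, so $\sf ZC$ proves them. The passage from a finite countermodel to the stage $s$ in the proof of Theorem~\ref{thmMain} uses only subsets of $\omega$ and the satisfaction relation of $\mathcal P(\omega)$, so it can be carried out in $\sf ZC$. Reasoning there, $s$ realises $\B$ but not $A^*$, so it does not realise $\sigma$. As true $\Sigma_1$ sentences are realised, $\sigma$ is false. Thus $\sf ZC$ proves its own consistency, which is impossible.
\end{proof}

\section{The Gluing Lemma}\label{secGlue}

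We now show that the usual presentation of $\B$ will not do. The reason is that its models can be glued along a truth value, by an internal version of Smory\'nski's construction~\cite{Smorynski}.

\begin{lemma}\label{lemGlue}
Let $K$ be a set variable and $U$ an atomic formula, whose variables we treat as parameters. There is a relative interpretation $\varphi\mapsto\varphi\gl$ such that $\B+\Mod_\B(K)$ proves $\varphi\gl$ for each theorem $\varphi$ of $\B$, and proves
\[U\to(\varphi\gl\lra K\models\varphi),\qquad\neg U\to(\varphi\gl\lra\varphi)\]
for each sentence $\varphi$. This is verifiable in $\B$.
\end{lemma}

\begin{proof}
The number domain $\Delta$ contains every even number, and contains $2a+1$ if $U$ holds and $a\in K^0$. Let $\hat x$ be $\bar n$ if $x=2n$, and $c_a$ if $x=2a+1$. An equation $\eta(\vec x)$ is translated as
\[\big(\vec x=2\vec n\text{ for some }\vec n\text{ with }\eta(\vec n)\big)\vee\big(U\wedge K\models\eta(\hat{\vec x})\big).\]
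The set domain consists of those $X\subseteq\Delta$ such that
\[U\to(\exists i\in K^1)(\forall x\in\Delta)(x\in X\lra K\models\hat x\in C_i).\]
We translate $t\in X$ as $(\exists x\in X)(x=t)\gl$. The translation commutes with the connectives and relativises the quantifiers.

Since $K$ decides closed equations correctly, the even numbers form a copy of the natural numbers. If $\neg U$, this copy is all of $\Delta$ and all of its subsets are allowed, so $\varphi\gl\lra\varphi$. If $U$, then $x\mapsto\hat x$ identifies our structure with $K$, up to equality of numbers and coextensionality of sets. Thus, by induction on $\varphi$, the formula $\varphi\gl$ says that $K$ satisfies $\varphi$ at the corresponding parameters.

For any finite tuple from $\Delta$, either all entries are even or $U$ holds. This case distinction proves the quantifier-free axioms, the equality axioms and the totality of the functions. It also proves induction: if $X$ contains zero and is closed under successor, then it contains the even numbers by ordinary induction, and the odd elements of $\Delta$ by induction in $K$. For comprehension, take $X=\{x\in\Delta:\varphi\gl(x)\}$, noting that $\varphi\gl$ is arithmetical if $\varphi$ is. If $U$ holds, then comprehension in $K$ provides the required index $i$, so $X$ belongs to the set domain. All these derivations are obtained primitive recursively, so the argument can be formalised in $\B$.
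\end{proof}

\begin{theorem}\label{thmGlue}
Give $\B$ its usual presentation. Then $\B$ proves every interpretation in $\B$ of
\[\nec(p\vee\neg p)\to\nec\big(p\wedge\ps\neg p\to\nec(\neg q\vee\neg\neg q)\big),\]
but this formula is not a theorem of $\IGL$.
\end{theorem}

\begin{proof}
Let $\varphi,\psi$ interpret $p,q$. Reason in $\B$ and assume $\nec_\B(\varphi\vee\neg\varphi)$. Let $M$ be a model of $\varphi\wedge\ps_\B\neg\varphi$, and choose $i$ such that $M\models\Mod_\B(C_i)\wedge(C_i\models\neg\varphi)$. Let $j$ be arbitrary with $M\models\Mod_\B(C_j)$. Apply Lemma~\ref{lemGlue} inside $M$, with $K=C_i$ and $U=(C_j\models\psi)$.

Let the domains of $M'$ consist of those elements that $M$ places in the domains of the interpretation, and put $M'\models\chi$ if $M\models\chi\gl$. Then $M'$ is a model of $\B$. If $M\models U$, then $M'\models\neg\varphi$, and if $M\models\neg U$, then $M'\models\varphi$. By assumption, $M'\models\varphi$ or $M'\models\neg\varphi$. In the first case $M\models\neg U$, and in the second $M\models\neg\neg U$. Hence $M\models(C_j\models\neg\psi\vee\neg\neg\psi)$, as required.

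For a countermodel, take $W=\{0,1,2\}\times\{r,a,b\}$. Put $(n,x)\rel(m,x)$ when $n<m$, and let $\peq$ be the least preorder with $(n,r)\peq(n,a)$ and $(n,r)\peq(n,b)$. Let $p$ hold at the three points $(1,x)$, and $q$ only at $(2,a)$. The formula fails at $(0,r)$.
\end{proof}

\section{Heyting Arithmetic}\label{secHA}

In first order arithmetic we cannot quantify over all models, and Tarski's theorem leaves no room for definable standard ones. We use a definable family of models instead. In this section, sentences are first order, and $\Mod$ is $\Mod_\HA$ with the second domain omitted.

By the arithmetised completeness theorem, there is a formula $H(m,x)$ such that, provably in $\PA$, if the sentence with code $m$ is consistent with $\PA$, then $\{x:H(m,x)\}$ is a model of it and of $\PA$. Define
\[V_{2m}=\{x:\langle0,m,x\rangle^\dagger\},\qquad V_{2m+1}=\{x:\langle3\rangle^\dagger\wedge H(m,x)\}.\]
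By the diagonal lemma, there are formulas $\nec(x),\ps(x)$ such that, provably in $\HA$, for all sentences $\varphi$,
\begin{align*}
\nec\varphi&\lra\forall m\,\big(\Mod(V_m)\to V_m\models\varphi\wedge\nec\varphi\big),\\
\ps\varphi&\lra\exists m\,\big(\Mod(V_m)\wedge V_m\models\varphi\vee\ps\varphi\big).
\end{align*}
Informally, the modalities range over the models $V_m$, the models $V_{m'}$ inside these, and so on. Below, \emph{model} means one of the $V_m$ with $\Mod(V_m)$, and interpretations use these two formulas.

\begin{lemma}\label{lemHASound}
$\HA$ proves every interpretation of every theorem of $\IGL$. Moreover, $\PA$ proves, for all $\varphi$, that $\nec\varphi\lra\Prv_\PA(\varphi)$ and $\ps\varphi\lra\neg\Prv_\PA(\neg\varphi)$.
\end{lemma}

\begin{proof}
By L\"ob's theorem for $\HA$, when proving a sentence we may assume that it is provable, and hence true in all models. For necessitation, if $\HA\vdash\varphi$, then all models satisfy $\varphi$ and, by this assumption, $\nec\varphi$. Each of $\mathrm K_\nec$, $\mathrm K_\ps$, DP, N, $4_\nec$ and $4_\ps$ follows at once from the Tarski clauses and its own truth in all models. For FS2, assume $\ps\varphi\to\nec\psi$. If a model satisfies $\varphi$ or $\ps\varphi$, then $\ps\varphi$ holds, so $\nec\psi$ holds, and the model satisfies $\psi\wedge\nec\psi$. Thus every model satisfies $\varphi\to\psi$ and $\ps\varphi\to\nec\psi$, and hence also $\nec(\varphi\to\psi)$ by its own instance of FS2. Now apply Lemma~\ref{lemLob}.

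Next, reason in $\PA$, where all models satisfy $\PA$ and $\langle3\rangle^\dagger$ is true. If $\varphi$ is consistent with $\PA$, then some $V_{2m+1}$ is a model of it, so $\ps\varphi$ and $\neg\nec\neg\varphi$. Let $\chi$ be the sentence $\forall\varphi(\Prv_\PA(\varphi)\to\nec\varphi)$. By L\"ob's theorem for $\PA$, to prove $\chi$ we may assume that all models satisfy it. If $\Prv_\PA(\varphi)$, they then satisfy $\varphi$ and $\Prv_\PA(\varphi)$, hence also $\nec\varphi$. This proves $\chi$. Finally, $\ps\varphi\to\neg\nec\neg\varphi$ follows from $\mathrm K_\ps$ and N, whose proofs above are uniform in the sentences involved. Together, these facts give both equivalences.
\end{proof}

For completeness, fix a Kripke model $\mathcal K$ which forces exactly the theorems of $\HA$, and whose nodes, order, domains and forcing relation are computable in $\varnothing'$. Such a model exists because the Henkin construction is effective relative to derivability~\cite{IKN}. Each node $k$ determines a set $M(k)$ which codes its domain and the sentences it forces, and $M(k)$ increases with $k$.

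Interpret each atom by $p^*=\langle1,p\rangle^\dagger$. Fix a finite $\IGL$ model $\W$ as in Section~\ref{secCharts}, whose points are numbers, and a finite set $\Sigma$ of modal formulas closed under subformulas. For $v\in W$, put $\alpha_v=\langle2,v\rangle^\dagger$ and $\beta_v=\bigvee_{u\not\peq v}\alpha_u$. Let $\delta$ be the conjunction of the following sentences, the first two groups of which form a Jankov-style description of $(W,\peq)$:
\begin{enumerate}[label=(\alph*)]
\item\label{da} $\bigwedge_{u\in X}\alpha_u\to\bigvee_{u\notin X}\alpha_u$, for each $X\subseteq W$ not of the form $\{u:u\peq v\}$;
\item\label{db} $(\alpha_v\to\beta_v)\to\beta_v$, for each $v\in W$;
\item\label{dc} $A^*\lra\bigvee_{v\Vdash A}\alpha_v$, for each $A\in\Sigma$.
\end{enumerate}
A node $k$ \emph{lies over} $v$ if it forces $\delta\wedge\alpha_v$ but not $\beta_v$. By~\ref{da}, every node which forces $\delta$ lies over some $v$, and it then forces $\alpha_u$ exactly for $u\peq v$. If $k$ lies over $v$, then~\ref{db} shows that for each $v'\seq v$, some $k'\geq k$ lies over $v'$. By~\ref{dc}, $k$ forces $A^*$ if and only if $v\Vdash A$, for all $A\in\Sigma$.

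\begin{lemma}\label{lemOver}
Over every $w\in W$ there lies a node of $\mathcal K$.
\end{lemma}

\begin{proof}
By the third condition on $\IGL$ models, we may assume inductively that the claim holds for every $v$ with $w\peq w'\rel v$ for some $w'$. We will realise $\delta\wedge\alpha_w$ at a stage which does not realise $\beta_w$. Then $\HA\nvdash\delta\wedge\alpha_w\to\beta_w$, and the claim follows from the choice of $\mathcal K$.

A stage $s$ consists of a point $w_s\seq w$ and a finite list $(k_i,v_i)_{i<n}$, such that $k_i$ lies over $v_i$ and the $v_i$ are exactly the $\rel$-successors of $w_s$, possibly with repetitions. A later stage may increase $w_s$, the $k_i$ and the $v_i$, and may lengthen the list. Take $Z=\varnothing'$ and
\[J_s=\{\langle0,i,x\rangle:i<n,\ x\in M(k_i)\}\cup\{\langle1,p\rangle:w_s\Vdash p\}\cup\{\langle2,v\rangle:v\peq w_s\}.\]
This is a frame, and by the induction hypothesis it has a stage with $w_s=w$. Two kinds of move are available from any stage.
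\begin{enumerate}[label=(\roman*)]
\item\label{mvOne} We may replace $w_s$ by any $w'\seq w_s$. Forward confluence gives $v_i'\seq v_i$ with $w'\rel v_i'$, and some $k_i'\geq k_i$ lies over $v'_i$. The induction hypothesis supplies nodes for any missing successors of $w'$.
\item\label{mvTwo} We may replace one $k_i$ by any $k'\geq k_i$. Indeed, $k'$ lies over some $v'\seq v_i$, and backward confluence gives $w'\seq w_s$ with $w'\rel v'$. The other entries are treated as in~\ref{mvOne}.
\end{enumerate}

By Lemma~\ref{lemDagger}, $x\in V_m$ is self-realising. It is realised at $s$ exactly when $m=2i$ for some $i<n$ and $x\in M(k_i)$. For other $m$, the stage $s$ does not realise $V_m\models0=0$, so $s\nVdash\Mod(V_m)$. For $m=2i$ with $i<n$, Lemma~\ref{lemSelf} and~\ref{mvTwo} reduce the Tarski clauses to the forcing clauses of $\mathcal K$. Since $\mathcal K$ forces $\HA$, we obtain $s\Vdash\Mod(V_m)$. Lemma~\ref{lemSelf} also shows that $\Mod(V_m)$ is self-realising.

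We claim that, for $A\in\Sigma$, the sentence $A^*$ is self-realising, and $s\Vdash A^*$ if and only if $w_s\Vdash A$. For atoms and connectives, this follows by induction from Lemma~\ref{lemSelf} and~\ref{mvOne}. For $\nec A$ and $\ps A$, the defining equivalences and Lemma~\ref{lemSelf} give self-realisation. They also show that $s\Vdash(\nec A)^*$ if and only if, at all stages $s'\geq s$, every listed node forces $A^*\wedge(\nec A)^*$. By~\ref{dc} and~\ref{mvOne}, this says that $v\Vdash A\wedge\nec A$ whenever $w_s\peq w'\rel v$. As $4_\nec$ is valid, this is equivalent to $w_s\Vdash\nec A$. Similarly, $s\Vdash(\ps A)^*$ if and only if some $v_i$ satisfies $A\vee\ps A$, that is, if and only if $w_s\Vdash\ps A$.

It follows that every stage realises~\ref{dc}. It realises~\ref{da}, since $s\Vdash\alpha_u$ exactly when $u\peq w_s$. For~\ref{db}, if $s\nVdash\beta_v$, then $w_s\peq v$. Moving to $v$ by~\ref{mvOne}, we see that $s\nVdash\alpha_v\to\beta_v$. Thus every stage realises $\delta$, and a stage with $w_s=w$ realises $\alpha_w$ but not $\beta_w$.
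\end{proof}

\begin{theorem}\label{thmHA}
The first order formulas $\nec(x),\ps(x)$ are equivalent over $\PA$ to provability in, and consistency with, $\PA$. For every modal formula $A$, the following are equivalent:
\begin{enumerate}
\item $\IGL\vdash A$;
\item $\HA$ proves every interpretation of $A$;
\item $\HA\vdash A^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lemHASound}, we only need to show that $\IGL\nvdash A$ implies $\HA\nvdash A^*$. By Theorem~\ref{thmFMP}, choose a finite model with $w\nVdash A$, and let $\Sigma$ be the set of subformulas of $A$. By Lemma~\ref{lemOver}, some node of $\mathcal K$ lies over $w$. This node does not force $A^*$.
\end{proof}

We close with two problems that our methods leave open.

\begin{question}
What is the logic of $\nec_\B$ and $\ps_\B$ for the usual presentation of $\B$? By Theorems~\ref{thmSound} and~\ref{thmGlue}, it properly extends $\IGL$.
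\end{question}

\begin{question}
Does Theorem~\ref{thmMain} have a first order analogue in which the modalities range over all models of a fixed arithmetical complexity?
\end{question}

\end{document}
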